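\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cntrct}{\mathbin{\lrcorner}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Per}{\operatorname{\mathsf{Per}}}
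\newcommand{\Def}{\operatorname{\mathsf{Def}}}

\title{Period map for algebraic symplectic manifolds\\
via Jouanolou's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small
\hspace{0.2\linewidth}
\begin{minipage}[t]{0.7\linewidth}
{\bf Abstract:} Kaledin and Verbitsky showed that the formal
deformations of an admissible algebraic symplectic manifold, compact
or not, are classified by their periods. We give a short proof of
this theorem under the original hypotheses. A deformation of a
$2n$-dimensional manifold is encoded by one closed $2$-form $\omega$
on a fixed affine variety, subject to the equation
$\omega^{n+1}=0$. Injectivity of the period map then follows from
Cartan's formula, and surjectivity from differentiating the
equation.
\end{minipage}
}

\tableofcontents

\section{Introduction}

By Bogomolov's local Torelli theorem \cite{Bo}, a small deformation
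of a compact hyperk\"ahler manifold is determined by the cohomology
class of its holomorphic symplectic form. D.~Kaledin and
M.~Verbitsky \cite{KV} found that for deformations over Artin rings,
compactness can be traded for a cohomological condition. The best
known case of their result is the following.

\begin{thm}\label{intro}
Let $X$ be a smooth complex algebraic variety with a symplectic form
$\Omega$, and assume that $H^1(X,\calo_X)=H^2(X,\calo_X)=0$. Then
the pair $\langle X,\Omega\rangle$ has a universal formal
deformation. The class of the symplectic form identifies its base
with the completion of $H^2(X,\C)$ at $[\Omega]$.
\end{thm}

The full result (Theorem~\ref{main} below) applies to all {\bf
admissible} manifolds. The purpose of this paper is to give an
elementary proof in that generality.

The proof in \cite{KV} assembles a deformation from affine pieces.
It factors the base into extensions of a special kind, attaches to
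each of them a Kodaira-Spencer stack whose objects are diagrams of
complexes of sheaves, and proves this stack equivalent to the stack
of deformations. Related theorems were later obtained, under other
hypotheses, by means of Poisson cohomology and pro-representable
hulls (Namikawa \cite{N}), Harish-Chandra torsors (Bezrukavnikov and
Kaledin \cite{BK}), and the Tian-Todorov lemma (Kurnosov and
Verbitsky \cite{KuV}).

We start from a fact of differential geometry. A holomorphic
symplectic form on a complex manifold of dimension $2n$ is a closed
complex-valued $2$-form with $\Omega^{n+1}=0$, and its kernel
remembers the complex structure. One can therefore fix the
$C^\infty$-manifold and vary the form alone. This is the point of
view of {\bf C-symplectic structures} (\cite{BDV}, \cite{SV}). On a
non-compact variety it does not see the algebraic structure. Our
observation is that it becomes algebraic if the $C^\infty$-manifold
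is replaced by a {\bf Jouanolou bundle}, that is, by an affine
variety $Y$ fibered over $X$ in affine spaces.

\bigskip

Here is an outline of the proof. Let $\wt X/S$ be a symplectic
deformation of $X$. Since $Y$ is affine, the projection $Y\to X$
lifts to a map $Y\times S\to\wt X$. The symplectic form pulls back
to a family of $2$-forms $\omega$ on $Y$ with
\[
d\omega=0,\qquad \omega^{n+1}=0.
\]
Conversely, any such family with the right central member defines a
deformation. Its functions are the functions $f$ on $Y\times S$ with
$\omega^n\wedge df=0$, and its period is read off from the de Rham
class of $\omega$.

If two solutions have the same period, the leading term of their
difference is a Lie derivative, and an automorphism of $Y\times S$
removes it. This gives injectivity. For surjectivity we solve
$\omega^{n+1}=0$ in power series. Admissibility allows us to extend
solutions of the {\em linear} equation $\omega^n\wedge\alpha=0$ from
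one order to the next. This is enough, because the derivative of
$\omega^{n+1}$ is $(n+1)\,\omega^n\wedge\dot\omega$. The argument
uses no stacks, \v{C}ech cocycles, obstruction classes or $DG$ Lie
algebras, and no general criterion of representability or
smoothness.

\bigskip

Section~\ref{sec.state} recalls the definitions and states the
theorem. Section~\ref{sec.forms} translates deformations into
$2$-forms; this works for every symplectic manifold.
Section~\ref{sec.proof} proves the theorem. Section~\ref{sec.post}
is a postface on the origin of the ideas and on the relation to
earlier proofs.

\section{Statement of the results.}\label{sec.state}

\subsection{Admissible manifolds.}
An algebraic manifold is a smooth variety over $\C$ (connected,
separated and of finite type). Throughout, $A$ is a
finite-dimensional local $\C$-algebra with maximal ideal $\m$, and
$S=\Spec A$. Tensor products are over $\C$. A {\em deformation} of a
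manifold $X$ is a smooth $S$-scheme $\wt X$ whose closed fiber is
identified with $X$. Isomorphisms of deformations are required to be
the identity on $X$.

Put $H=H^2(X,\C)$. For every deformation one has the Gauss-Manin
trivialization
\begin{equation}\label{gm}
H^2(\wt X,\Omega^\bullet_{\wt X/S})\cong H\otimes A.
\end{equation}
It is obtained by passing to the analytic topology, where the
relative de Rham complex resolves the constant sheaf $A$. In
particular, it commutes with base change and with pullback along
$S$-morphisms, and for a product $X\times S$ it is the obvious
isomorphism. We write $F^1\Omega^\bullet\subset\Omega^\bullet$ for
the subcomplex of forms of positive degree.

\begin{defn}[{\cite[Definition 3.1]{KV}}]\label{adm}
The manifold $X$ is {\em admissible} if, for all $A$ and all
deformations $\wt X/S$, the $A$-module
$H^2(\wt X,F^1\Omega^\bullet_{\wt X/S})$ is flat and maps
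injectively to $H^2(\wt X,\Omega^\bullet_{\wt X/S})$.
\end{defn}

For admissible $X$, the space $V=H^2(X,F^1\Omega^\bullet_X)$ is a
subspace of $H$. As in \cite{KV}, we fix a linear projection
$\sigma:H\to V$ onto it. The induced map $H\otimes A\to V\otimes A$
is also denoted by $\sigma$.

\subsection{The period map.}
Let $\Omega$ be a symplectic form on $X$, that is, a closed
non-degenerate algebraic $2$-form, and let $\dim X=2n$. A {\em
symplectic deformation} is a deformation $\wt X/S$ together with a
closed relative $2$-form $\wt\Omega$ extending $\Omega$. The
isomorphism classes of these form a set $\Def(S)$.

\begin{defn}
Let $X$ be admissible. The {\em period domain} $\Per$ is the formal
completion of $V$ at $[\Omega]$, so that
$\Per(S)=[\Omega]+V\otimes\m$. The {\em period} of a symplectic
deformation is the point $\sigma[\wt\Omega]\in\Per(S)$, where
$[\wt\Omega]\in H\otimes A$ is defined by \eqref{gm}.
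\end{defn}

\begin{thm}[{\cite[Theorem 3.6]{KV}}]\label{main}
Let $\langle X,\Omega\rangle$ be an admissible symplectic manifold.
Then the period map
\[
\Def(S)\longrightarrow\Per(S)
\]
is bijective for every $S$. There is a formal symplectic deformation
$\X/\Per$ such that every symplectic deformation over $S$ is
isomorphic to the pullback of $\X$ along its period $S\to\Per$.
\end{thm}

\begin{rem}
Suppose that $H^i(X,\calo_X)=0$ for $i=1,2$. Filtering by powers of
$\m$, we get the same vanishing for every $\calo_{\wt X}$. Hence the
map in Definition~\ref{adm} is an isomorphism, $X$ is admissible,
and $V=H$. Thus Theorem~\ref{main} contains Theorem~\ref{intro}.
\end{rem}

\section{Deformations as $2$-forms on an affine variety.}
\label{sec.forms}

In this section the symplectic manifold $X$ need not be admissible.

\subsection{The Jouanolou bundle.}
The following lemma is due to Jouanolou \cite{J} for
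quasi-projective $X$ and to Thomason \cite[\S4]{W} in general. We
recall the proof.

\begin{lemma}\label{jou}
There exist an affine manifold $Y$ and a morphism $p:Y\to X$ which,
Zariski locally on $X$, is a projection $U\times\A^r\to U$.
\end{lemma}

\begin{proof}
Cover $X$ by non-empty affine open sets $U_0,\dots,U_r$. Since $X$
is smooth and separated, $X\setminus U_i$ is a divisor, hence the
zero set of a section $s_i$ of a line bundle $L_i$. In the total
space of $\bigoplus L_i^{-1}$, let $Y$ be the locus of vectors
$(u_0,\dots,u_r)$ with $\sum s_iu_i=1$. Over $U_i$ this equation can
be solved for $u_i$, so $p^{-1}(U_i)$ is a vector bundle of rank $r$
over $U_i$. The functions $f_i=s_iu_i$ on $Y$ sum to $1$, and
$\{f_i\neq0\}$ is a principal open subset of the affine variety
$p^{-1}(U_i)$. Therefore $Y$ is affine.
\end{proof}

Fix $p:Y\to X$ and put $\omega_0=p^*\Omega$. We denote by
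$\Omega^\bullet(Y)$ and $\T(Y)$ the global algebraic forms and
vector fields on $Y$. The relative forms on $Y_S=Y\times S$ are the
elements of $\Omega^\bullet(Y)\otimes A$. Set
\[
Q(A)=\{\,\omega\in\omega_0+\Omega^2(Y)\otimes\m \mid
d\omega=0,\ \omega^{n+1}=0\,\}.
\]
To $\omega\in Q(A)$ we attach a subcomplex of the de Rham complex
and a sheaf of $A$-algebras on $X$:
\begin{align*}
J_\omega&=\{\,\alpha\in\Omega^\bullet(Y)\otimes A\mid
\omega^n\wedge\alpha=0\,\},\\
\calo_\omega&=\{\,f\in p_*\calo_Y\otimes A\mid
\omega^n\wedge df=0\,\}.
\end{align*}
For $A=\C$ and $\omega=\omega_0$ we write $J$ instead of $J_\omega$.

\begin{defn}
A form $\omega\in Q(A)$ {\em represents} a symplectic deformation
$\wt X/S$ if $\omega=q^*\wt\Omega$ for some $S$-morphism
$q:Y_S\to\wt X$ extending $p$.
\end{defn}

This notion is compatible with base change.

\begin{lemma}\label{dict}
Let $\omega=q^*\wt\Omega$ represent $\wt X/S$. Then
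\begin{enumerate}
\item $q^*$ identifies $\calo_{\wt X}$ with $\calo_\omega$;
\item the $1$-forms in $J_\omega$ are exactly the forms
$\xi\cntrct\omega$ with $\xi\in\T(Y)\otimes A$;
\item $q^*$ induces isomorphisms
\[
H^2(\wt X,F^1\Omega^\bullet_{\wt X/S})\cong H^2(J_\omega),\qquad
H^2(\wt X,\Omega^\bullet_{\wt X/S})\cong
H^2(\Omega^\bullet(Y))\otimes A.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subset X$ be an affine open set with
$p^{-1}(U)=U\times\A^r$, and let $\wt U\subset\wt X$ be the
corresponding open subscheme. The map $q$ and the coordinates on
$\A^r$ define a morphism $p^{-1}(U)\times S\to\wt U\times\A^r$ of
flat $S$-schemes. It is an isomorphism modulo $\m$, hence an
isomorphism. So $q$ is locally the projection
$\wt U\times\A^r\to\wt U$.

The form $\wt\Omega^n$ generates $\Omega^{2n}_{\wt X/S}$. Hence a
form on $Y_S$ is annihilated by $\omega^n$ if and only if it
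vanishes along the fibers of $q$, that is, lies in the kernel $\J$
of $\Omega^\bullet_{Y_S/S}\to\Omega^\bullet_{Y_S/\wt X}$. Applied to
$df$, this gives (i). Since $\wt\Omega$ is non-degenerate,
contraction with $\omega$ maps the sheaf $\T_{Y_S/S}$ onto
$q^*\Omega^1_{\wt X/S}=\J^1$. As $Y_S$ is affine, this gives (ii).

For (iii), consider the map of exact sequences of complexes
\[
\begin{CD}
0 @>>> F^1\Omega^\bullet_{\wt X/S} @>>> \Omega^\bullet_{\wt X/S}
  @>>> \calo_{\wt X} @>>> 0\\
@. @VVV @VVV @VVV @.\\
0 @>>> q_*\J @>>> q_*\Omega^\bullet_{Y_S/S}
  @>>> q_*\Omega^\bullet_{Y_S/\wt X} @>>> 0.
\end{CD}
\]
Over $U$, the middle and right terms of the bottom row are the terms
above them tensored with the complex $\Omega^\bullet(\A^r)$, which
is a resolution of $\C$. So the middle and right vertical arrows are
quasi-isomorphisms, and then so is the left one. Both $q$ and $Y_S$
are affine, so the hypercohomology of the bottom complexes is the
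cohomology of their global sections.
\end{proof}

We use the case $A=\C$ to identify $H^2(\Omega^\bullet(Y))$ with
$H$. Since \eqref{gm} commutes with pullback along $q$, the second
isomorphism in (iii) is then the Gauss-Manin trivialization. In
particular,
\begin{equation}\label{class}
[\wt\Omega]=[\omega]\in H\otimes A.
\end{equation}

\subsection{Moser's argument.}
Call $\omega,\omega'\in Q(A)$ {\em equivalent} if
$\omega'=g^*\omega$ for an $S$-automorphism $g$ of $Y_S$ which is
the identity on $Y$. Equivalent forms represent the same
deformations, as one sees by replacing $q$ with $q\circ g$.

Suppose that $\omega,\omega'\in Q(A)$ are congruent modulo $\m^k$,
where $k\geq1$. Then
\[
0=(\omega')^{n+1}-\omega^{n+1}\equiv
(n+1)\,\omega_0^n\wedge(\omega'-\omega)\pmod{\m^{k+1}}.
\]
Thus $\omega'-\omega$ defines a cocycle in $J\otimes\m^k/\m^{k+1}$.
Denote its class by
\[
c_k(\omega,\omega')\in H^2(J)\otimes\m^k/\m^{k+1}.
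\]

\begin{lemma}\label{moser}
If $c_k(\omega,\omega')=0$, then $\omega$ is equivalent to a form
congruent to $\omega'$ modulo $\m^{k+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{dict}(ii) applied to $\omega_0$, there is
$\xi\in\T(Y)\otimes\m^k$ such that
$\omega'-\omega\equiv d(\xi\cntrct\omega_0)$ modulo $\m^{k+1}$. The
derivation $\xi$ is nilpotent, so $g=\exp\xi$ is an automorphism of
$Y_S$. By Cartan's formula,
$g^*\omega\equiv\omega+d(\xi\cntrct\omega_0)$ modulo $\m^{k+1}$.
\end{proof}

\subsection{From forms to deformations.}
We can now complete the translation.

\begin{prop}\label{rep}
Every symplectic deformation over $S$ is represented by a form in
$Q(A)$. Every form in $Q(A)$ represents a symplectic deformation,
which is unique up to isomorphism.
\end{prop}

\begin{proof}
Since $\wt X/S$ is smooth and $Y_S$ is an affine nilpotent
thickening of $Y$, the map $p:Y\to X\subset\wt X$ extends to an
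$S$-morphism $q:Y_S\to\wt X$. We have $\wt\Omega^{n+1}=0$ for
reasons of degree, so $q^*\wt\Omega\in Q(A)$.

Now fix $\omega\in Q(A)$. By Lemma~\ref{dict}(i), the only candidate
for $\wt X$ is the ringed space $(X,\calo_\omega)$, with $q$ given
by the inclusion $\calo_\omega\subset p_*\calo_Y\otimes A$. There is
at most one candidate for $\wt\Omega$, because $q$ is locally a
projection and so $q^*$ is injective on forms. This proves
uniqueness. It also shows that existence is a local question on $X$,
so we may assume that $X$ is affine.

In this case we claim that $\omega$ is equivalent to $p^*\theta$ for
a closed form $\theta\in\Omega+\Omega^2(X)\otimes\m$. Then $\omega$
represents $\langle X\times S,\theta\rangle$, and we are done.
Suppose that $\omega\equiv p^*\theta$ modulo $\m^k$ for some such
$\theta$; for $k=1$ take $\theta=\Omega$. Since $X$ is affine,
Lemma~\ref{dict}(iii) applied to $\omega_0$ shows that each class in
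$H^2(J)$ contains the pullback of a closed $2$-form on $X$. So,
after adding to $\theta$ a closed form in $\Omega^2(X)\otimes\m^k$,
we have $c_k(\omega,p^*\theta)=0$. By Lemma~\ref{moser}, we can
replace $\omega$ by an equivalent form congruent to $p^*\theta$
modulo $\m^{k+1}$. The claim follows by induction, since $\m$ is
nilpotent.
\end{proof}

\section{The equation $\omega^{n+1}=0$ and the proof of the main
theorem.}\label{sec.proof}

\subsection{Reformulation.}
From now on $X$ is admissible. By Lemma~\ref{dict}(iii) we have
$H^2(J)=V\subset H$. Choose $2$-cocycles $\alpha_1,\dots,\alpha_m$
in $J$ whose classes form a basis of $V$. In terms of forms,
Theorem~\ref{main} reads as follows.

\begin{prop}\label{forms.main}
\leavevmode
\begin{enumerate}
\item Forms $\omega,\omega'\in Q(A)$ with
$\sigma[\omega]=\sigma[\omega']$ are equivalent.
\item There is a formal power series in $t_1,\dots,t_m$,
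\[
\omega(t)=\omega_0+\sum_i t_i\alpha_i+(\text{terms of degree}\geq2),
\]
whose coefficients are closed $2$-forms on $Y$, such that
$\omega(t)^{n+1}=0$.
\end{enumerate}
\end{prop}

Let us deduce the theorem. By Proposition~\ref{rep} and
\eqref{class}, part (i) gives the injectivity of the period map. Put
$R=\C[[t_1,\dots,t_m]]$ and $R_k=R/(t)^{k+1}$, where $(t)$ is the
maximal ideal. By Proposition~\ref{rep}, the truncations of
$\omega(t)$ represent a compatible system of symplectic deformations
over the rings $R_k$, that is, a formal deformation $\X/\Spf R$. Its
period is
\[
\sigma[\omega(t)]=[\Omega]+\sum_i t_i[\alpha_i]+\cdots.
\]
The linear part of this series is invertible, so it defines an
isomorphism $\Spf R\cong\Per$. Regard $\X$ as a family over $\Per$.
Its pullback along any point $v\in\Per(S)$ has period $v$. Hence the
period map is surjective, and by injectivity every deformation with
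period $v$ is isomorphic to this pullback.

\subsection{Uniqueness.}
To prove Proposition~\ref{forms.main}(i), suppose that
$\omega\equiv\omega'$ modulo $\m^k$, as is the case for $k=1$. The
class $c_k(\omega,\omega')$ lies in the subspace
$V\otimes\m^k/\m^{k+1}$ of $H\otimes\m^k/\m^{k+1}$, so it is fixed
by $\sigma$. It equals $[\omega']-[\omega]$ modulo $\m^{k+1}$, so it
is killed by $\sigma$. Thus it vanishes. By Lemma~\ref{moser}, we
can replace $\omega$ by an equivalent form congruent to $\omega'$
modulo $\m^{k+1}$. The new form represents the same deformation, so
by \eqref{class} it has the same class. Induction on $k$ finishes
the proof. \qed

\subsection{The linearized equation.}
The flatness in Definition~\ref{adm} is used only in the next lemma.
Recall that the {\em socle} of an $A$-module consists of the
elements killed by $\m$, and that it meets every non-zero submodule
non-trivially.

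\begin{lemma}\label{lift}
Let $\omega\in Q(A)$.
\begin{enumerate}
\item The map $\sigma:H^2(J_\omega)\to V\otimes A$ is bijective.
\item Let $A\to A'$ be a surjection, and let $\omega'\in Q(A')$ be
the image of $\omega$. Then every $2$-cocycle of $J_{\omega'}$ lifts
to a $2$-cocycle of $J_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition~\ref{rep}, Lemma~\ref{dict}(iii) and
admissibility, $M=H^2(J_\omega)$ is a flat, hence free, submodule of
$H\otimes A$. So its socle is $NM$, where $N$ is the socle of $A$.
A cocycle of $J_\omega$ reduces modulo $\m$ to a cocycle of $J$,
whence $NM\subset V\otimes N$. Conversely, if $\alpha$ is a cocycle
of $J$ and $s\in N$, then
$\omega^n\wedge s\alpha=s\,\omega_0^n\wedge\alpha=0$, whence
$V\otimes N\subset M$. Thus the socle of $M$ is $V\otimes N$, and
$\sigma:M\to V\otimes A$ is bijective on socles. It follows that
this map is injective, and that the two free modules have the same
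rank. They then have the same finite dimension over $\C$, so the map
is bijective.

(ii) By (i) for $\omega$ and for $\omega'$, the map
$H^2(J_\omega)\to H^2(J_{\omega'})$ is surjective. It remains to
lift coboundaries. By Lemma~\ref{dict}(ii) these are the forms
$d(\xi'\cntrct\omega')$ with $\xi'\in\T(Y)\otimes A'$, and we lift
them by lifting $\xi'$.
\end{proof}

\subsection{Existence.}
To prove Proposition~\ref{forms.main}(ii), we construct the
truncations of $\omega(t)$ one after another. These are polynomials
$\omega_k$ in $t$ of degree at most $k$, with closed coefficients,
such that
\begin{equation}\label{order}
\omega_k^{n+1}\equiv0\pmod{(t)^{k+1}}.
\end{equation}
The form $\omega_1=\omega_0+\sum t_i\alpha_i$ satisfies
\eqref{order} because $\omega_0^n\wedge\alpha_i=0$.

Assume given $\omega_k$ with $k\geq1$; it defines an element of
$Q(R_k)$. Applying $\partial_i=\partial/\partial t_i$ to
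\eqref{order}, we get
\[
\omega_k^n\wedge\partial_i\omega_k\equiv0\pmod{(t)^k}.
\]
So the closed form $\partial_i\omega_k$, which has degree less than
$k$ in $t$, solves the linearized equation over $R_{k-1}$. By
Lemma~\ref{lift}(ii) it lifts to a solution over $R_k$. In other
words, there is a closed $2$-form $\gamma_i$, homogeneous of degree
$k$ in $t$, such that
\begin{equation}\label{lin}
\omega_k^n\wedge(\partial_i\omega_k+\gamma_i)\equiv0
\pmod{(t)^{k+1}}.
\end{equation}
Put
\[
\omega_{k+1}=\omega_k+\frac{1}{k+1}\sum_i t_i\gamma_i.
\]
The Euler derivation $E=\sum t_i\partial_i$ multiplies terms of
degree $j$ by $j$. Therefore
$E\omega_{k+1}=\sum t_i(\partial_i\omega_k+\gamma_i)$. Since
$\omega_{k+1}\equiv\omega_k$ modulo $(t)^{k+1}$, equation
\eqref{lin} gives
\[
E\bigl(\omega_{k+1}^{n+1}\bigr)
=(n+1)\sum_i t_i\,\omega_{k+1}^n\wedge(\partial_i\omega_k+\gamma_i)
\equiv0\pmod{(t)^{k+2}}.
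\]
Hence $\omega_{k+1}^{n+1}$ has no terms of degrees $1,\dots,k+1$.
Its constant term is $\omega_0^{n+1}=0$. This is \eqref{order} for
$k+1$. Proposition~\ref{forms.main} is proved, and with it
Theorem~\ref{main}. \qed

\section{Postface}\label{sec.post}

Each of the tools used above is known. Deforming a geometric
structure by moving a closed form of fixed algebraic type is the
basis of Goto's theory \cite{G} for compact manifolds. The closest
earlier work is that on C-symplectic structures. The equation
$\Omega^{n+1}=0$ is part of their definition (\cite{BDV},
\cite{SV}), and Verbitsky has lectured on a proof of the compact
local Torelli theorem in this language \cite{V}. Our
Lemma~\ref{moser} and the proof of uniqueness are Moser's argument
\cite{M}. They are an algebraic counterpart of its C-symplectic
version, due to Soldatenkov and Verbitsky \cite{SV}, where the
linearized equation $\Omega^n\wedge\dot\Omega=0$ also appears. Under
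this analogy the fibers of $p$ are the antiholomorphic directions,
and $\Omega^\bullet_{Y/X}$ is the Dolbeault complex. What we have
not seen elsewhere is the description of algebraic symplectic
deformations by forms on a Jouanolou bundle
(Proposition~\ref{rep}), and the resulting proof of
Theorem~\ref{main}.

The idea that one can extend a deformation by extending its
derivative is the $T^1$-lifting principle of Ran and Kawamata
(\cite{R}, \cite{K}), which also underlies \cite{KV}. The principle
is usually stated for an abstract functor, whose relative tangent
spaces must then be computed. We did not need that theorem: here the
derivative of a deformation is the derivative of a polynomial, and
Euler's identity recovers the polynomial from it.

The later treatments mentioned in the Introduction go further than
this paper in other directions, and start from other hypotheses.
Namikawa \cite{N} allows terminal singularities, for varieties
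projective and birational over an affine one. Bezrukavnikov and
Kaledin \cite{BK} classify quantizations, assuming that
$H^i_{DR}(X)\to H^i(X,\calo_X)$ is surjective for $i=1,2$. Kurnosov
and Verbitsky \cite{KuV} treat compact non-K\"ahler manifolds. We
have used Definition~\ref{adm} alone, and only for those
deformations which carry a symplectic form.

Finally, we differentiate only in a polynomial ring, and this avoids
a difficulty in the original argument. That argument proceeds
through extensions $A\to A/I$ for which
$d:I\to\Omega^1_A/I\Omega^1_A$ is injective, and
\cite[Lemma~4.4]{KV} asserts that the last non-zero power of $\m$ is
always such an ideal. This is true for quotients of a polynomial
ring by a homogeneous ideal, but it fails in general, for a reason
going back to Reiffen \cite{Re}. Take
\[
f=x^5+y^5+x^3y^3,\qquad A=\C[[x,y]]/(f_x,f_y).
\]
The initial forms of $f_x,f_y$ are a regular sequence, so the
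associated graded ring of $A$ is $\C[x,y]/(x^4,y^4)$. Thus
$\m^7=0$, and $\m^6$ is spanned by $x^3y^3\neq0$. The identity
$xf_x+yf_y=5f+x^3y^3$ gives $d(x^3y^3)=-5\,df=0$ in $\Omega^1_A$.
The theorem is not affected: the proof given here applies to this
base as to any other.

\end{document}
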